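# Lebesgue constants of Jacobi, spherical and ball expansions increase with the degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gronwall proved Fejér's conjecture that the Lebesgue constants of Fourier series increase. Qu and Wong proved Szegő's conjecture that the same holds for Legendre series, that is, on the sphere $S^2$. We prove strict monotonicity for all Jacobi series with $\alpha,\beta\ge-\frac12$, for spheres and projective spaces of every dimension, and for least-squares polynomial approximation on Euclidean balls. At the endpoint $x=1$ we prove it whenever $2\alpha+\beta\ge-2$. This covers every case in which the endpoint constants are unbounded. We also show that endpoint monotonicity fails for some parameters near $(-1,-1)$. The proof rests on an exact formula for the increments and uses no large-degree asymptotics or numerical verification.

## 1. Introduction

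Let $\alpha,\beta>-1$. Let $\mu$ be the probability measure on $[-1,1]$ proportional to $(1-x)^\alpha(1+x)^\beta dx$, and let $q_0,q_1,\dots$ be its orthonormal polynomials. Put
$$
K_n(x)=\sum_{j=0}^n q_j(1)q_j(x),\qquad L_n=L_n^{(\alpha,\beta)}=\int_{-1}^1|K_n|\,d\mu .
$$
Thus $L_n$ is the classical Lebesgue constant of the Jacobi series at $x=1$. It grows like $n^{\alpha+1/2}$ for $\alpha>-\frac12$ and like $\log n$ for $\alpha=-\frac12$. It is bounded for $\alpha<-\frac12$. See [12], [9] and [14, §7.34].

### Previous results

To our knowledge, the inequality $L_{n+1}>L_n$ for all $n$ was known only in the following cases.

- **Fourier series**, $\alpha=\beta=-\frac12$. This was conjectured by Fejér and proved by Gronwall [7]. Szegő [13] showed that the differences are completely monotonic.
- **Legendre series**, $\alpha=\beta=0$. This was conjectured by Szegő in 1926. Frenzen and Wong [4] treated large $n$. Qu and Wong [11] proved the conjecture by explicit error bounds and numerical verification, and asked for an expression that makes the monotonicity evident.
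- **The half-line** $\alpha=0$, $\beta\ge-\frac13$. This was proved recently by Castillo and Hang [2], using the equal-phase method of [1]. They deduced that the norms of the partial-sum operators on $C[-1,1]$ increase for the parameters $(0,\beta)$ and $(\beta,0)$ with $-\frac13\le\beta\le0$. They also showed that the differential equation behind their method exists only when $\alpha=0$.

For spheres of dimension at least three, we know only of integral formulas and asymptotic results, such as [3, 8].

### New results

**Theorem 1.** *Let $\alpha,\beta>-1$ and $2\alpha+\beta\ge-2$. Then*
$$
L_{n+1}^{(\alpha,\beta)}>L_n^{(\alpha,\beta)}\qquad\text{for all } n\ge0 .
$$
*In particular this holds for all $\alpha\ge-\frac12$, $\beta>-1$, that is, whenever the sequence is unbounded.*

The parameters not covered lie in the triangle with vertices $(-1,-1)$, $(-1,0)$ and $(-\frac12,-1)$. Some restriction is necessary: Proposition 8 shows that $L_2<L_1$ for certain parameters near $(-1,-1)$.

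**Theorem 2.** *In each of the following cases, the norm of the orthogonal projection $S_n$, acting on continuous functions with the supremum norm, is strictly increasing in $n\ge0$.*

1. *The projection onto polynomials of degree at most $n$ in $L^2(\mu)$, provided that $\alpha,\beta\ge-\frac12$ or $\alpha+\beta\ge0$.*
2. *The projection onto the first $n+1$ eigenspaces of the Laplacian on a compact symmetric space of rank one. These spaces are the spheres, the real, complex and quaternionic projective spaces, and the Cayley plane.*
3. *The projection onto polynomials of degree at most $n$ on the unit ball of $\mathbb R^d$, $d\ge2$, with weight $(1-|\xi|^2)^{\kappa-1/2}$, $\kappa\ge0$. This includes Lebesgue measure.*

On a sphere, $\|S_n\|$ is the absolute projection constant of the space of spherical polynomials of degree at most $n$ [3]. These projection constants therefore increase strictly with $n$ in every dimension.

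Monotonicity also holds locally, and in other norms.

**Theorem 3.** *Let $\alpha+\beta\ge-1$ and $-1\le x_0<1$. Then $\int_{x_0}^1|K_n|\,d\mu$ is strictly increasing in $n$. If also $\beta\le\alpha+1$, then $\int_{x_0}^1|K_n|^p\,d\mu$ is strictly increasing in $n$ for every $1\le p\le2$.*

So on each space in Theorem 2(2), the Dirichlet kernel gains $L^p$ mass, $1\le p\le 2$, on every geodesic ball centred at its pole.

### The idea

The method of [2] compares the $k$th oscillation in degree $n$ with the $k$th oscillation in degree $n+1$. Such a comparison cannot work in general. For Fourier series, with $N=n+\frac12$, a complete arch of the Dirichlet kernel has area
$$
\int_{k\pi}^{(k+1)\pi}\frac{|\sin v|}{N\sin(v/2N)}\,dv,
$$
which decreases with $n$.

Instead we express both kernels through a single function and compare the two sides of each of its arches at equal height. For Fourier series, with $r=n+1$,
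$$
D_n=\cot\tfrac\theta2\,\sin r\theta-\cos r\theta,\qquad D_{n+1}=\cot\tfrac\theta2\,\sin r\theta+\cos r\theta .
$$
Take two points of equal height on a positive arch of $\sin r\theta$. The first terms have values $A>B>0$, and the cosines have values $C$ and $-C$ with $C>0$. Gronwall's theorem follows from
$$
|A+C|+|B-C|\ge|A-C|+|B+C|.
$$

For general parameters the arches are not symmetric, and we control their asymmetry by a pair of differential equations. Comparing parts of arches is classical in Sturm theory; see for example Makai [10]. Arguments that propagate an inequality along an ordinary differential equation are also central to [1, 2].

## 2. One function for two kernels

Fix $n\ge0$ and put
$$
a=\alpha+1,\qquad r=n+1,\qquad s=n+\alpha+\beta+2,\qquad M=rs .
$$
These numbers are positive, and $s-r=a+\beta$. We write $v_+=\max(v,0)$ for positive parts. We use the variables
$$
t=\frac{1-x}2\in(0,1),\qquad u=\log t\in(-\infty,0),\qquad z=\frac t{1-t}.
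$$
**A prime always denotes $d/du$.** With $\mathrm B$ the beta function,
$$
d\mu=W\,du,\qquad W=\frac{t^a(1-t)^\beta}{\mathrm B(a,\beta+1)},\qquad W'=(a-\beta z)W,\qquad z'=z(1+z).
$$

Let $Z=K_{n+1}-K_n=q_{n+1}(1)\,q_{n+1}$, regarded as a polynomial in $t$, and define
$$
g=-\frac{(1-t)W}{r+s}\,\frac{dZ}{dt}.
$$
This is $t^a(1-t)^{\beta+1}$ times a polynomial of degree $n$. Hence $g$ tends to $0$ at both ends of $(-\infty,0)$.

**Lemma 4.** *We have*
$$
WK_n=g-\frac{g'}s,\qquad WK_{n+1}=g+\frac{g'}r, \tag{1}
$$
*and*
$$
g''=(a-\beta z)\,g'-Mz\,g. \tag{2}
$$

*Proof.* The Jacobi differential equation reads
$$
\frac d{dt}\Big[t^a(1-t)^{\beta+1}\frac{dZ}{dt}\Big]=-M\,t^{a-1}(1-t)^\beta Z .
$$
It gives
$$
g'=\frac M{r+s}\,WZ. \tag{3}
$$
Differentiating (3) gives (2).

By (3),
$$
k_0:=\frac{g-g'/s}W=-\frac1{r+s}\Big[(1-t)\frac{dZ}{dt}+rZ\Big].
$$
Since $\deg Z=r$, the leading terms cancel, so $\deg k_0\le n$. Also $k_1:=(g+g'/r)/W$ equals $k_0+Z$.

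For $1\le j\le n$, orthogonality and (3) give $\int t^jg'\,du=0$. Integration by parts then gives $\int t^jg\,du=0$. So $k_0$ and $k_1$ are orthogonal in $L^2(\mu)$ to $t,\dots,t^n$. Moreover $k_1$ is orthogonal to $t^{n+1}=t^r$, because $t^r(g+g'/r)=(t^rg)'/r$.

On polynomials of degree at most $m$, the kernel $K_m$ represents evaluation at $t=0$. It therefore spans the orthogonal complement of $t,\dots,t^m$ in that space. Hence $k_0=c_0K_n$ and $k_1=c_1K_{n+1}$ for some constants $c_0,c_1$. Since $k_1-k_0=K_{n+1}-K_n$, linear independence gives $c_0=c_1=1$. ∎

The polynomial $Z$ has $n+1$ simple zeros in $(0,1)$. So $g$ has exactly $n$ zeros in $(-\infty,0)$, all simple. They divide $(-\infty,0)$ into $n+1$ intervals, which we call *arches*. By (3) and Rolle's theorem, each arch contains exactly one zero of $g'$.

We shall prove that, under the hypothesis of Theorem 1, $|K_{n+1}|$ has more mass than $|K_n|$ on every arch.

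## 3. The increment on an arch

Fix an arch $I$. Changing the signs of $g$, $K_n$ and $K_{n+1}$ simultaneously if necessary, assume that $g>0$ on $I$. Let $G=g(u_*)$ be the maximum of $g$ on $I$.

For $0<h<G$, let $u_-(h)<u_*<u_+(h)$ be the two points of $I$ where $g=h$. Write $z_\pm$ and $W_\pm$ for the values of $z$ and $W$ at these points. Note that $0<z_-<z_+$. Define the positive functions
$$
X(h)=\frac{Mh}{|g'(u_-)|},\qquad Y(h)=\frac{Mh}{|g'(u_+)|},\qquad m_\pm(h)=\frac{W_\pm}{|g'(u_\pm)|}.
$$
On the rising side of the arch $d\mu=m_-\,dh$, and on the falling side $d\mu=m_+\,dh$. By (1),
$$
\begin{aligned}
m_-|K_{n+1}(u_-)|&=\frac{X+s}M, & m_+|K_{n+1}(u_+)|&=\frac{|Y-s|}M,\\
m_-|K_n(u_-)|&=\frac{|X-r|}M, & m_+|K_n(u_+)|&=\frac{Y+r}M .
\end{aligned}\tag{4}
$$
Now use $|Y-s|=Y-s+2(s-Y)_+$ and $|X-r|=X-r+2(r-X)_+$. We obtain the exact formula
$$
\boxed{\ \int_I\big(|K_{n+1}|-|K_n|\big)\,d\mu=\frac2M\int_0^G J(h)\,dh,\qquad J=(s-Y)_+-(r-X)_+ .\ } \tag{5}
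$$
Summing (5) over the arches gives $L_{n+1}-L_n$.

### Differential equations for $X$ and $Y$

**A dot denotes $h\,d/dh$.** Then $\dot u_-=X/M$ and $\dot u_+=-Y/M$. By (2), the quotient $\rho=g/g'$ satisfies
$$
\rho'=1-(a-\beta z)\rho+Mz\rho^2 .
$$
On either side of the arch $\dot\rho=\rho\rho'$. Also $\rho(u_-)=X/M$ and $\rho(u_+)=-Y/M$. Therefore
$$
\frac{\dot X}X=1+\frac{-aX+z_-X(X+\beta)}M,\qquad
\frac{\dot Y}Y=1+\frac{aY+z_+Y(Y-\beta)}M. \tag{6}
$$

**Lemma 5.** *As $h\to0$, we have $Y\to0$. As $h\to G$, with $z_*=z(u_*)$,*
$$
\frac YX\to1,\qquad X-Y\to\frac23\Big(1-\beta+\frac{a+1}{z_*}\Big).
$$

*Proof.* At the right end of the arch, either $g$ has a simple zero, or $t=1$ and $g$ is $(1-t)^{\beta+1}$ times a nonvanishing analytic function. In both cases $g/g'\to0$, so $Y\to0$.

By (2), $g''(u_*)=-Mz_*G\ne0$, which gives $Y/X\to1$. Differentiating (2) gives $g'''(u_*)=k\,g''(u_*)$, where $k=a+1+(1-\beta)z_*$. With $v=u-u_*$ we can therefore write
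$$
G-g=\tfrac12Mz_*G\,w^2,\qquad w=v+\tfrac k6v^2+\cdots,
$$
where $w$ is analytic in $v$. Its inverse is $v=w-\frac k6w^2+\cdots$.

The points $u_\pm$ correspond to opposite values of $w$. So $u_-+u_+$ is analytic in $w^2$, hence in $h$, and
$$
u_-+u_+=2u_*-\frac{2k}{3Mz_*G}(G-h)+O\big((G-h)^2\big).
$$
Thus $X-Y=M(\dot u_-+\dot u_+)\to 2k/(3z_*)$. ∎

The next lemma is the key estimate. It holds for all $\alpha,\beta>-1$.

**Lemma 6.** *For $0<h<G$, we have $Y<X+\max(\beta,0)$.*

*Proof.* Consider any height at which
$$
Y-X\ge\max(\beta,0). \tag{7}
$$
At that height $Y(Y-\beta)>0$ and
$$
Y(Y-\beta)-X(X+\beta)=(X+Y)(Y-X-\beta)\ge0 .
$$
Since $z_+>z_->0$ and $a>0$, equations (6) give $\dot Y/Y>\dot X/X$ and $\dot Y>0$. Consequently
$$
\dot Y-\dot X=(Y-X)\frac{\dot Y}Y+X\Big(\frac{\dot Y}Y-\frac{\dot X}X\Big)>0 .
$$
So if (7) holds at some $h_0$, it holds on all of $[h_0,G)$. On that interval $Y/X$ is at least $1$ and strictly increasing. This contradicts $Y/X\to1$. ∎

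### Proof of Theorem 1 when $\alpha+\beta\ge-1$

In this case $s-r=a+\beta\ge\max(\beta,0)$. Lemma 6 gives
$$
s-Y>r-X\qquad(0<h<G). \tag{8}
$$
Hence $J\ge0$, and $J>0$ wherever $Y<s$. By Lemma 5, $Y<s$ for all small $h$. So (5) is positive on every arch, and $L_{n+1}>L_n$. ∎

This case already contains the theorems of Gronwall and of Qu and Wong, and the monotonicity theorem for $L_n$ in [2]. It is also all that Theorems 2 and 3 require.

## 4. Proof of Theorem 1 when $\alpha+\beta<-1$

Now $s<r$, and $J$ can be negative. We show that it becomes nonnegative after adding an exact derivative.

Put
$$
\gamma=-\beta,\qquad \eta=r-s=\gamma-a>0,\qquad \delta(h)=X-Y .
$$
Then $0<a<\gamma<1$. The hypothesis $2\alpha+\beta\ge-2$ says that $\gamma\le2a$, which gives
$$
\eta\le a,\qquad 2\eta\le\gamma. \tag{9}
$$
By Lemma 6, $\delta>0$.

**Lemma 7.** *At every height where $\delta\le\gamma$,*
$$
\dot\delta\le\delta-\frac aM(X^2+Y^2).
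$$

*Proof.* Put $U=z_-X$ and $V=z_+Y$. We first show that $U<V$ on $(0,G)$. From $z'=z(1+z)$ we get
$$
\frac{\dot z_-}{z_-}=\frac{(1+z_-)X}M,\qquad \frac{\dot z_+}{z_+}=-\frac{(1+z_+)Y}M .
$$
Together with (6), this gives
$$
M\Big(\frac{\dot U}U-\frac{\dot V}V\Big)=(1-a)(X+Y)+(1-\gamma)(U+V)+UX-VY .
$$
Since $X>Y$, the right side is positive wherever $U\ge V$. If $U\ge V$ at some height, then $U/V$ is at least $1$ and strictly increasing from that height on. This is impossible, because $U/V\to1$ as $h\to G$ by Lemma 5. Hence $U<V$.

By (6) again,
$$
M(\dot\delta-\delta)=-a(X^2+Y^2)+UX(X-\gamma)-VY(Y+\gamma).
$$
If $\delta\le\gamma$, then
$$
X(X-\gamma)-Y(Y+\gamma)=(X+Y)(\delta-\gamma)\le0 .
$$
Thus $UX(X-\gamma)\le UY(Y+\gamma)\le VY(Y+\gamma)$, and the lemma follows. ∎

Define
$$
E(h)=\frac h2\,\big(2\eta-\delta(h)\big)_+ .
$$
This function is locally Lipschitz on $(0,G)$ and satisfies $0\le E\le\eta h$. It vanishes near $h=G$, because Lemma 5 and (9) give
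$$
\lim_{h\to G}\delta>\tfrac23(1+\gamma)>\gamma\ge2\eta .
$$

We claim that, for almost every $h$,
$$
J+\frac{dE}{dh}\ge0,\quad\text{with strict inequality if } Y<s. \tag{10}
$$
We shall use the identity $(s-Y)-(r-X)=\delta-\eta$.

**Where $\delta\ge2\eta$.** Here $E=0$, so $dE/dh=0$ almost everywhere on this set. Since $s-Y>r-X$, (10) holds.

**Where $\delta<2\eta$.** By (9), Lemma 7 applies, and
$$
\frac{dE}{dh}=\eta-\frac{\delta+\dot\delta}2\ge\eta-\delta+\frac a{2M}(X^2+Y^2).
$$
Also $J=\delta-\eta+(Y-s)_+-(X-r)_+$. Hence
$$
J+\frac{dE}{dh}\ge\frac a{2M}(X^2+Y^2)-\big[(X-r)_+-(Y-s)_+\big]. \tag{11}
$$
If $X\le r$, the right side is positive.

If $X>r$, put $\sigma=\min(X-r,\eta)>0$. The bracket in (11) is at most $X-r$. It is also at most $(X-r)-(Y-s)=\delta-\eta<\eta$. So it is at most $\sigma$. On the other hand,
$$
\frac{X+Y}2=X-\frac\delta2>r+\sigma-\eta=s+\sigma .
$$
Using $a\ge\eta\ge\sigma$ and $r=s+\eta$, we obtain
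$$
\frac a{2M}(X^2+Y^2)>\frac{a(s+\sigma)^2}{rs}\ge\frac{\eta(s+\sigma)}r\ge\frac{\sigma(s+\eta)}r=\sigma .
$$
The right side of (11) is again positive. This proves (10).

Since $E$ vanishes near $G$,
$$
\int_\varepsilon^GJ\,dh=E(\varepsilon)+\int_\varepsilon^G\Big(J+\frac{dE}{dh}\Big)dh .
$$
Let $\varepsilon\to0$. The function $J$ is bounded, and $Y<s$ for small $h$, so (10) gives $\int_0^GJ\,dh>0$. By (5), every arch contributes a positive amount to $L_{n+1}-L_n$. This completes the proof of Theorem 1. ∎

## 5. Failure near $(-1,-1)$

**Proposition 8.** *For every $\alpha>-1$ sufficiently close to $-1$, we have $L_2^{(\alpha,\beta)}<L_1^{(\alpha,\beta)}$ for all $\beta>-1$ sufficiently close to $-1$.*

*Proof.* Put $b=\beta+1$. The Christoffel–Darboux formula [14, (4.5.3), (4.21.2)] gives
$$
K_n\,d\mu=\frac{(a+b)_n(a+1)_n}{n!\,(b)_n\,\mathrm B(a,b)}\ {}_2F_1(-n,n+a+b;a+1;t)\ t^{a-1}(1-t)^{b-1}dt .
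$$
Since $\int K_n\,d\mu=1$,
$$
L_n=2\int(K_n)_+\,d\mu-1=1+2\int(-K_n)_+\,d\mu .
$$
Fix $a$ and let $b\to0$. Then $b\,\mathrm B(a,b)\to1$.

The density of $K_1\,d\mu$ converges pointwise on $(0,1)$ to $a(a+1)t^{a-1}$. By Fatou's lemma, $\liminf_{b\to0}L_1\ge1+2a$.

The density of $K_2\,d\mu$ converges pointwise to
$$
\frac{a(a+1)^2(a+2)}2\Big(1-\frac{a+3}{a+1}\,t\Big)t^{a-1}.
$$
Its negative part is supported between the zeros $t_1<t_2<1$ of $K_2$. On that interval $(t_2-t)(1-t)^{b-1}\le1$, so dominated convergence applies. It gives
$$
\lim_{b\to0}L_2=1+a(a+1)^2(a+2)\int_{\frac{a+1}{a+3}}^1\Big(\frac{a+3}{a+1}\,t-1\Big)t^{a-1}dt .
$$
As $a\to0$, the right side equals $1+2a(2-\log3)+O(a^2)$. Since $\log3>1$, this is less than $1+2a$ for small $a$. ∎

## 6. Proof of Theorem 2

We use a standard transference argument; compare [2, §5].

**Lemma 9.** *Let $\Omega$ be a compact metric space with a Borel probability measure $\omega$ of full support. Let $Z_0=1,Z_1,Z_2,\dots$ be continuous kernels of mutually orthogonal projections in $L^2(\omega)$. Let $S_n$ have kernel $Z_0+\dots+Z_n$. Suppose that there are probability measures $\nu_{\xi,\zeta}$ on $[-1,1]$ such that*
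$$
Z_j(\xi,\zeta)=\int q_j(1)\,q_j\,d\nu_{\xi,\zeta}\qquad(j\ge0,\ \xi,\zeta\in\Omega).
$$
*Suppose also that, for some $\xi_0$, every $\nu_{\xi_0,\zeta}$ is a point mass. Then $\|S_n\|_{C(\Omega)\to C(\Omega)}=L_n^{(\alpha,\beta)}$.*

*Proof.* We have $\int Z_j(\xi,\zeta)\,d\omega(\zeta)=0$ for $j\ge1$. Hence
$$
\iint f\,d\nu_{\xi,\zeta}\,d\omega(\zeta)=\int f\,d\mu
$$
holds for every $f=q_j$. By uniform approximation it holds for every continuous $f$. Therefore
$$
\int\Big|\sum_{j\le n}Z_j(\xi,\zeta)\Big|\,d\omega(\zeta)\le\iint|K_n|\,d\nu_{\xi,\zeta}\,d\omega(\zeta)=L_n,
$$
with equality at $\xi=\xi_0$. The supremum of the left side over $\xi$ is $\|S_n\|$. ∎

It remains to check the hypothesis of Lemma 9 in each case.

**(1) The interval.** By the reflection $x\mapsto-x$ we may assume $\alpha\ge\beta$. Gasper [5] proved that if $\alpha\ge\beta>-1$, and either $\beta\ge-\frac12$ or $\alpha+\beta\ge0$, then
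$$
q_j(\xi)q_j(\zeta)=q_j(1)\int q_j\,d\nu_{\xi,\zeta}
$$
with probability measures $\nu_{\xi,\zeta}$ independent of $j$. For $\xi_0=1$ the measure is the point mass at $\zeta$.

**(2) Symmetric spaces.** Normalise the space to have diameter $\pi$ and total measure $1$, and let $d$ be its real dimension. The addition formula [6] states that the $j$th eigenspace has kernel
$$
q_j(1)\,q_j\big(\cos\operatorname{dist}(\xi,\zeta)\big).
$$
Here $\alpha=d/2-1$. For the sphere $\beta=\alpha$. For the real, complex, quaternionic and Cayley projective spaces, $\beta=-\frac12,0,1,3$ respectively. All the measures $\nu_{\xi,\zeta}$ are point masses.

**(3) The ball.** Take $\alpha=\beta=\kappa+d/2-1$. Xu's formula [15] states that the kernel of the orthogonal polynomials of degree $j$ has the required form. The measure $\nu_{\xi,\zeta}$ is the distribution of
$$
\langle\xi,\zeta\rangle+v\sqrt{1-|\xi|^2}\sqrt{1-|\zeta|^2},
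$$
where $v\in[-1,1]$ has density proportional to $(1-v^2)^{\kappa-1}$. When $\kappa=0$, $v=\pm1$ with equal probability. This distribution is a point mass when $|\xi|=1$.

In all three cases $\alpha+\beta\ge-1$, so Theorem 1 applies. ∎

## 7. Proof of Theorem 3

Assume $\alpha+\beta\ge-1$, so that $s\ge r$. Fix an arch and a height $h$, and put
$$
A=|K_{n+1}(u_-)|,\quad B=|K_n(u_-)|,\quad C=|K_n(u_+)|,\quad D=|K_{n+1}(u_+)| .
$$
By (4) and (8),
$$
A>B,\qquad m_-A>m_+C. \tag{12}
$$
Define
$$
F_p(h)=m_-(A^p-B^p)-m_+(C^p-D^p).
$$
The integral of $|K_{n+1}|^p-|K_n|^p$ over the arch is $\int_0^GF_p\,dh$. We know from Section 3 that $F_1=2J/M\ge0$, with strict inequality for small $h$.

**Lemma 10.** *If also $\beta\le\alpha+1$, then $F_p(h)>0$ for $1<p\le2$.*

*Proof.* First let $p=2$. By (4),
$$
\frac{M^2}{r+s}F_2=2Mh\Big(\frac1{W_-}-\frac1{W_+}\Big)+(s-r)\Big(\frac1{m_-}+\frac1{m_+}\Big).
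$$
We have $(1/W)'=-(a-\beta z)/W$, and (2) gives $(g'/W)'=-Mzg/W$. Since $g\ge h$ on $[u_-,u_+]$ and $|\beta|\le a$, it follows that
$$
\frac M{r+s}F_2=\int_{u_-}^{u_+}\frac{2h(a-\beta z)+(a+\beta)zg}W\,du\ \ge\ h\int_{u_-}^{u_+}\frac{2a+(a-\beta)z}W\,du>0 .
$$

Now let $1<p<2$. If $C\le D$, the claim follows from $A>B$. Otherwise put $\varphi=m_-\mathbf 1_{(B,A)}-m_+\mathbf 1_{(D,C)}$, so that
$$
F_p=p\int_0^\infty v^{p-1}\varphi(v)\,dv .
$$
The same formula holds for the exponents $1$ and $2$.

*Case $A\ge C$.* Let $T(\tau)=\int_\tau^\infty\varphi$. For $\tau\le B$ we have $T(\tau)\ge F_1\ge0$. For $\tau\ge B$, (12) gives
$$
T(\tau)\ge m_-A\,(1-\tau/A)_+-m_+C\,(1-\tau/C)_+\ge0,
$$
and the last inequality is strict for $\tau<A$. Hence
$$
F_p=p(p-1)\int_0^\infty\tau^{p-2}T(\tau)\,d\tau>0 .
$$

*Case $A<C$.* The set $\{\varphi>0\}$ is then an interval. It has endpoints $0\le v_1<v_2$, because $F_2>0$. Let $\ell(v)=\ell_0+\ell_1v$ agree with $v^{p-1}$ at $v_1$ and $v_2$. Since $v^{p-1}$ is increasing and concave, we have $\ell_0\ge0$, $\ell_1>0$, and $(v^{p-1}-\ell(v))\varphi(v)\ge0$ for all $v>0$. Thus
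$$
\frac{F_p}p\ge\ell_0F_1+\frac{\ell_1}2F_2>0 . \qquad∎
$$

We now prove Theorem 3. The interval $[x_0,1]$ corresponds to a half-line $u\le u_0$. This half-line consists of complete arches and at most one proper initial segment of an arch. We show that each piece contributes a positive amount to $\int(|K_{n+1}|^p-|K_n|^p)\,d\mu$.

- A complete arch contributes $\int_0^GF_p\,dh>0$.
- A segment contained in the rising side contributes a positive amount, because $A>B$.
- A segment ending at $u_+(h_0)$, with $0<h_0<G$, contributes
$$
\int_0^{h_0}m_-(A^p-B^p)\,dh+\int_{h_0}^GF_p\,dh>0 .
$$

This proves Theorem 3. ∎

## 8. What remains open

We have not determined the exact set of parameters for which $L_n$ fails to increase. It is nonempty and lies in the triangle $2\alpha+\beta<-2$. Outside the range of Gasper's theorem, our results concern the endpoint constants rather than the operator norms on $C[-1,1]$. We also do not know whether Szegő's complete monotonicity of the differences $L_{n+1}-L_n$ extends from Fourier series to Legendre series.
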